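\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2cm, includefoot]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hM}{\hat{M}}
\newcommand{\x}{\hat{x}}
\newcommand{\z}{\hat{z}}
\newcommand{\p}{\hat{p}}
\newcommand{\q}{\hat{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of orbit recovery in dihedral multi-reference alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bendory, Edidin, Leeb, and Sharon showed that two moments identify the orbit of a generic signal in $\R^L$ that is shifted and reflected at random according to an unknown generic distribution. We give a short, elementary proof. One diagonal of the second moment displays the products of neighboring Fourier coefficients up to a single linear map of the plane, and the power spectrum forces this ambiguity to be a rotation or a reflection. The proof uses at most $L$ entries of the second moment instead of about $2.5L$, has explicit genericity conditions, and yields a closed-form algorithm. It covers every length except $L=3$, for which we show that the statement is false.
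\end{abstract}

\section{Introduction}

This note concerns dihedral multi-reference alignment (MRA), in which one observes independent copies of
\begin{equation}\label{eq:mra}
y=g\cdot x+\varepsilon,
\end{equation}
where
\begin{itemize}
\item $x\in\R^L$ is the unknown signal;
\item $g$ is a circular shift, possibly combined with a reflection, that is, an element of the dihedral group $D_{2L}$;
\item the law $\rho$ of $g$ is an unknown point of the probability simplex $\Delta_{2L}$;
\item $\varepsilon\sim\mathcal{N}(0,\sigma^2I)$ is independent of $g$, and $\sigma$ is known.
\end{itemize}
Moving $x$ within its orbit $D_{2L}\cdot x$ can be compensated by changing $\rho$, so the orbit is all that one can hope to recover.

At high noise, the number of observations that an MRA problem requires is governed by the order of the first moment that identifies the orbit~\cite{bandeira}. For circular shifts alone and a generic signal, this order is three if the shifts are uniform~\cite{bispectrum,perry} and two if their distribution is aperiodic~\cite{abbe}. Bendory, Edidin, Leeb, and Sharon~\cite[Theorem~2.3]{dihedral} established that two moments remain sufficient in the presence of reflections. Our purpose is to give a simple proof of their theorem.

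\begin{thm}[informal statement]\label{thm:informal}
Let $L\neq 3$. For generic $x$ and $\rho$ in~\eqref{eq:mra}, one Fourier entry of the first moment and at most $L$ Fourier entries of the second moment determine the orbit of $x$.
\end{thm}

The proof in~\cite{dihedral} eliminates the distribution from about $2.5L$ moment equations. This leads to several families of quadratic equations, a rational recursion, and a palindromic quartic, with genericity conditions that are generated recursively. We replace all of this by one fact: \emph{a linear map of the plane that preserves length in three different directions is a rotation or a reflection}. The statement in~\cite{dihedral} places no restriction on $L$, but its proof treats the frequencies $1,2,3$ as separate unknowns, and so tacitly assumes that $L$ is not too small. We settle the small lengths as well: the theorem holds for $L=1,2,4$ and fails for $L=3$.

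We know of no other proof of this theorem. Later work on dihedral and projected MRA~\cite{edidin,balanov,weicht} treats the uniform distribution and the third moment, while later work on the non-uniform second moment treats the rotation groups SO(2) and SO(3)~\cite{drozatz,so3}.

The ingredients of our argument have precedents. The two diagonals of the second moment on which it rests are among the entries used in~\cite{dihedral}, where it is also observed that the second of them involves only two Fourier coefficients of the distribution. The last step of our proof is frequency marching~\cite{bispectrum}. Drozatz, Bendory, and Sharon~\cite{drozatz} march along a single off-diagonal of the second moment when there are no reflections. The fact about three directions is classical. It is the planar case of the ``conic at infinity'' criterion in rigidity theory~\cite{connelly}, and Tomasi and Kanade~\cite{tomasi} use metric constraints in the same way to reduce a linear ambiguity to an orthogonal one. What we add is the observation that this fact removes the unknown distribution from dihedral MRA in one step.

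Section~\ref{sec:uniqueness} contains the precise form of Theorem~\ref{thm:informal} and its complete proof. The remaining sections are complements: Section~\ref{sec:three} shows that $L=3$ must be excluded, and Section~\ref{sec:algorithm} turns the proof into an algorithm.

\section{Theory}

\subsection{The dihedral group}

All indices are read modulo $L$. The group $D_{2L}$ consists of the elements $r^a$ and $r^as$, $0\le a<L$, where $(r\cdot x)[\ell]=x[\ell-1]$ and $(s\cdot x)[\ell]=x[-\ell]$. Put $\iota=\sqrt{-1}$ and $\omega=e^{-2\pi\iota/L}$, and let $\x=Fx$ be the discrete Fourier transform, $\x[k]=\sum_\ell x[\ell]\omega^{k\ell}$. For a real signal $x$,
\begin{equation}\label{eq:action}
\widehat{r\cdot x}[k]=\omega^k\x[k],\qquad
\widehat{s\cdot x}[k]=\x[-k]=\overline{\x[k]}.
\end{equation}
We regard $\C$ as the Euclidean plane, and we call two complex numbers \emph{independent} if they are linearly independent over $\R$.

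\subsection{Unique orbit recovery}\label{sec:uniqueness}

Following the notation of~\cite{dihedral}, write $p[a]=\rho(r^a)$ and $q[a]=\rho(r^as)$. After the known contribution of the noise is subtracted, the moments are
\[
M^1=\E y=\sum_g\rho(g)\,g\cdot x,\qquad
M^2=\E yy^T-\sigma^2I=\sum_g\rho(g)\,(g\cdot x)(g\cdot x)^T .
\]
Their Fourier versions are $\hM^1=FM^1$ and $\hM^2=FM^2F^*$. By~\eqref{eq:action}, the $k$-th Fourier coefficients of $r^a\cdot x$ and $r^as\cdot x$ are $\omega^{ak}\x[k]$ and $\omega^{ak}\overline{\x[k]}$. Summing over $a$ with weights $p[a]$ and $q[a]$ gives
\begin{equation}\label{eq:moments}
\begin{split}
\hM^1[k]&=\p[k]\,\x[k]+\q[k]\,\overline{\x[k]},\\
\hM^2[j,k]&=\p[j-k]\,\x[j]\,\overline{\x[k]}+\q[j-k]\,\overline{\x[j]}\,\x[k].
\end{split}
\end{equation}
Define numbers $v_k$ and an $\R$-linear map $T_\rho\colon\C\to\C$ by
\[
v_k=\x[k+1]\,\overline{\x[k]},\qquad T_\rho\zeta=\p[1]\,\zeta+\q[1]\,\overline{\zeta}.
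\]
Since $\p[0]+\q[0]=1$, three special cases of~\eqref{eq:moments} are
\begin{equation}\label{eq:diagonals}
\hM^1[0]=\x[0],\qquad \hM^2[k,k]=|\x[k]|^2,\qquad \hM^2[k+1,k]=T_\rho v_k .
\end{equation}
The only other tool we need is the following.

\begin{lemma}\label{lem:three}
A real quadratic form $f$ on the plane that vanishes at three pairwise independent vectors $w_0,w_1,w_2$ is zero.
\end{lemma}

\begin{proof}
Since $f(w_0)=f(w_1)=0$, we have $f(\alpha w_0+\beta w_1)=c\,\alpha\beta$ for a constant $c$. Both coordinates of $w_2$ in the basis $w_0,w_1$ are non-zero, so $c=0$.
\end{proof}

\begin{thm}[Orbit recovery]\label{thm:main}
Let $L\ne3$. There are a real polynomial $Q$, not identically zero on $\R^L\times\Delta_{2L}$, and a fixed set of at most $L$ entries of $\hM^2$, with the following property. If $Q(x,\rho)\neq0$, and $(z,\rho')\in\R^L\times\Delta_{2L}$ is any pair that agrees with $(x,\rho)$ on $\hM^1[0]$ and on these entries, then $z\in D_{2L}\cdot x$. In particular, this conclusion holds whenever $Q(x,\rho)\ne0$ and the two pairs have the same $M^1$ and $M^2$.
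\end{thm}

\begin{remark}\label{rem:conditions}
For $L\ge5$, the condition $Q(x,\rho)\ne0$ will mean exactly that
\begin{enumerate}
\item[(i)] $\x[k]\neq0$ for all $k$;
\item[(ii)] $|\p[1]|\neq|\q[1]|$;
\item[(iii)] $v_0,v_1,v_2$ are pairwise independent.
\end{enumerate}
Nothing is assumed about the competing pair $(z,\rho')$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $L\geq5$ and that (i)--(iii) hold. We use the $L$ entries
\[
\hM^2[k,k]\quad(1\le k\le L/2),\qquad \hM^2[k+1,k]\quad(0\le k<L/2).
\]
Because $|\x[-k]|=|\x[k]|$ and $v_{-1-k}=v_k$, these entries and $\hM^1[0]$ give the quantities~\eqref{eq:diagonals} for every $k$. Thus, with $w_k=\z[k+1]\overline{\z[k]}$, the hypothesis implies
\[
\z[0]=\x[0],\qquad |w_k|=|v_k|,\qquad T_{\rho'}w_k=T_\rho v_k\qquad\text{for all }k.
\]

By (ii), $T_\rho$ has trivial kernel. The $\R$-linear map $A=T_\rho^{-1}T_{\rho'}$ sends each $w_k$ to $v_k$. The vectors $w_0,w_1,w_2$ are pairwise independent, since by (iii) their images are, and the quadratic form $|A\zeta|^2-|\zeta|^2$ vanishes at all three. By Lemma~\ref{lem:three}, $A$ is an isometry. Hence $A\zeta=\lambda\zeta$ or $A\zeta=\lambda\overline\zeta$, where $|\lambda|=1$. In the second case we replace $z$ by $s\cdot z$, which conjugates every $w_k$ and preserves $\z[0]$. So we may assume that $v_k=\lambda w_k$ for all $k$.

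We claim that $\x[k]=\lambda^k\z[k]$ for all integers $k\ge0$. This is true for $k=0$. If it is true for $k$, then
\[
\x[k+1]\,\overline{\x[k]}=\lambda\,\z[k+1]\,\overline{\z[k]}=\lambda^{k+1}\z[k+1]\,\overline{\x[k]},
\]
and (i) allows us to cancel $\overline{\x[k]}$. Taking $k=L$ gives $\x[0]=\lambda^L\x[0]$, so $\lambda=\omega^a$ for some $a$. By~\eqref{eq:action}, $x=r^a\cdot z$, as required.

\medskip\noindent\textbf{Generic conditions.}
Conditions (i)--(iii) say that the real polynomial
\[
Q(x,\rho)=\bigl(|\p[1]|^2-|\q[1]|^2\bigr)\prod_{k=0}^{L-1}|\x[k]|^2\prod_{0\le j<k\le2}\operatorname{Im}(v_j\overline{v_k})
\]
does not vanish. To see that they can be met, let $\rho$ be the point mass at the identity, let $\x[\pm1]=1\pm\iota$, and let all other Fourier coefficients of $x$ equal $1$. Then $\p[1]=1$ and $\q[1]=0$, and since $L\ge5$ we have $(v_0,v_1,v_2)=(1+\iota,\,1-\iota,\,1)$. This completes the proof for $L\geq5$.

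\medskip\noindent\textbf{Short signals.}
For $L\le2$ take $Q=1$. If $L=1$, then $x=\hM^1[0]$. If $L=2$, then $\hM^2[1,1]$ gives the real number $\x[1]$ up to sign, and $r$ changes that sign.

For $L=4$, the numbers $\x[0],\x[2],\p[2],\q[2]$ are real. With $c=\p[2]+\q[2]$, formula~\eqref{eq:moments} gives
\[
\hM^2[2,0]=c\,\x[0]\,\x[2],\qquad \operatorname{Re}\hM^2[1,3]=c\operatorname{Re}(\x[1]^2).
\]
We use these two entries together with $\hM^2[1,1]$ and $\hM^2[2,2]$. Take $Q=\hM^2[2,0]$, which equals $1$ when $x=(1,0,0,0)$ and $\rho$ is the point mass at the identity. If $Q\ne0$, then $z$ shares with $x$ the four numbers
\[
\x[0],\qquad|\x[1]|,\qquad|\x[2]|,\qquad \operatorname{Re}(\x[1]^2)/\x[2].
\]
The shift $r$ negates both $\z[2]$ and $\z[1]^2$, and so preserves these numbers. We may therefore assume that $\z[2]=\x[2]$. Then $\z[1]^2$ and $\x[1]^2$ have the same modulus and the same real part, so $\z[1]\in\{\pm\x[1],\pm\overline{\x[1]}\}$. Hence $z$ is one of $x$, $r^2\cdot x$, $s\cdot x$, $r^2s\cdot x$.
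\end{proof}

\subsection{The exceptional length}\label{sec:three}

For $L=3$, recovery fails on an open dense subset of $\R^3\times\Delta_6$, so no genericity condition can restore it.

\begin{prop}
Let $L=3$. Suppose that $\x[1]^3\notin\R$ and that all entries of $\rho$ are positive. Then signals from infinitely many orbits, each with a suitable distribution, have the same $M^1$ and $M^2$ as $(x,\rho)$.
\end{prop}

\begin{proof}
Put $\xi=\x[1]=\overline{\x[2]}$. The matrix $\hM^2$ is Hermitian, $\hM^1[2]=\overline{\hM^1[1]}$, and $\hM^2[1,0]=\hM^2[0,2]=\x[0]\hM^1[1]$ by~\eqref{eq:moments}. Both moments are therefore determined by $\x[0]$, $|\xi|$, and
\begin{equation}\label{eq:L3}
\hM^1[1]=\p[1]\,\xi+\q[1]\,\overline\xi,\qquad
\hM^2[2,1]=\p[1]\,\overline{\xi}^{\,2}+\q[1]\,\xi^2 .
\end{equation}
As a linear system in $(\p[1],\q[1])$, this has determinant $\xi^3-\overline\xi^{\,3}\neq0$. Replace $\xi$ by $e^{\iota t}\xi$, keeping $\x[0]$, $\p[0]$, $\q[0]$ and the left-hand sides of~\eqref{eq:L3} fixed. For small real $t$, the system has a unique solution, which depends continuously on $t$. This solution defines real vectors $p_t,q_t\in\R^3$ whose six entries sum to one and, by continuity, are positive. We obtain infinitely many signals with the same two moments, whereas each orbit is finite.
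\end{proof}

\section{Algorithm}\label{sec:algorithm}

The proof of Theorem~\ref{thm:main} can be made into an explicit inversion of the exact moments. Let $L\ge5$ and write $m_k=\hM^2[k+1,k]$. As before, we identify $\C$ with $\R^2$.
\begin{enumerate}
\item Find the real symmetric $2\times2$ matrix $B$ that satisfies the three linear equations
\[
m_k^TBm_k=\hM^2[k,k]\,\hM^2[k+1,k+1],\qquad k=0,1,2.
\]
\item Compute $u_k=B^{1/2}m_k\in\C$ for $0\le k<L$.
\item Choose $\mu\in\C$ with $|\mu|=1$ such that $\mu^Lu_0\cdots u_{L-1}$ is real and positive.
\item Set $\z[0]=\hM^1[0]$ and $\z[k+1]=\mu u_k/\overline{\z[k]}$ for $0\le k\le L-2$. Return $z=F^{-1}\z$.
\end{enumerate}
This takes $O(L)$ arithmetic operations, a bounded number of root extractions, and one inverse Fourier transform.

\begin{prop}
Under conditions (i)--(iii) of Remark~\ref{rem:conditions}, every step is well defined and $z\in D_{2L}\cdot x$.
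\end{prop}

\begin{proof}
By~\eqref{eq:diagonals}, the positive definite matrix $B=(T_\rho^{-1})^TT_\rho^{-1}$ solves the equations of step~1. It is the only solution by Lemma~\ref{lem:three}, because $m_0,m_1,m_2$ are pairwise independent. The map $B^{1/2}T_\rho$ is orthogonal and sends $v_k$ to $u_k$. In particular, the $u_k$ are non-zero, so $\mu$ exists. After replacing $x$ by $s\cdot x$ if necessary, we have $\mu u_k=\lambda v_k$ for all $k$, with $|\lambda|=1$. Since $\prod_kv_k=\prod_k|\x[k]|^2>0$, step~3 ensures that $\lambda^L=1$, say $\lambda=\omega^a$. By induction, step~4 produces $\z[k]=\lambda^k\x[k]\neq0$, and so $z=r^a\cdot x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abbe}
E.~Abbe, T.~Bendory, W.~Leeb, J.~M. Pereira, N.~Sharon, and A.~Singer.
Multireference alignment is easier with an aperiodic translation distribution.
\emph{IEEE Transactions on Information Theory}, 65(6):3565--3584, 2019.

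\bibitem{balanov}
A.~Balanov, J.~Katz, T.~Bendory, and D.~Edidin.
Projected multi-reference alignment.
arXiv:2605.25533, 2026.

\bibitem{bandeira}
A.~S. Bandeira, B.~Blum-Smith, J.~Kileel, J.~Niles-Weed, A.~Perry, and A.~S. Wein.
Estimation under group actions: recovering orbits from invariants.
\emph{Applied and Computational Harmonic Analysis}, 66:236--319, 2023.

\bibitem{bispectrum}
T.~Bendory, N.~Boumal, C.~Ma, Z.~Zhao, and A.~Singer.
Bispectrum inversion with application to multireference alignment.
\emph{IEEE Transactions on Signal Processing}, 66(4):1037--1050, 2018.

\bibitem{so3}
T.~Bendory, D.~Edidin, J.~Katz, S.~Kreymer, and N.~Sharon.
Provable orbit recovery over SO(3) from the non-uniform second moment.
arXiv:2602.20590, 2026.

\bibitem{dihedral}
T.~Bendory, D.~Edidin, W.~Leeb, and N.~Sharon.
Dihedral multi-reference alignment.
\emph{IEEE Transactions on Information Theory}, 68(5):3489--3499, 2022.
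Theorem numbers refer to arXiv:2107.05262.

\bibitem{connelly}
R.~Connelly.
Generic global rigidity.
\emph{Discrete \& Computational Geometry}, 33:549--563, 2005.

\bibitem{drozatz}
G.~Drozatz, T.~Bendory, and N.~Sharon.
Provable algorithms for multi-reference alignment over SO(2).
arXiv:2504.19140, 2025.

\bibitem{edidin}
D.~Edidin and J.~Katz.
The reflection invariant bispectrum: signal recovery in the dihedral model.
arXiv:2408.09599, 2024.

\bibitem{perry}
A.~Perry, J.~Weed, A.~S. Bandeira, P.~Rigollet, and A.~Singer.
The sample complexity of multireference alignment.
\emph{SIAM Journal on Mathematics of Data Science}, 1(3):497--517, 2019.

\bibitem{tomasi}
C.~Tomasi and T.~Kanade.
Shape and motion from image streams under orthography: a factorization method.
\emph{International Journal of Computer Vision}, 9(2):137--154, 1992.

\bibitem{weicht}
T.~Weicht and A.~S. Wein.
Beyond frequency marching: orbit recovery in dihedral and projected multireference alignment.
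arXiv:2606.11701, 2026.

\end{thebibliography}

\end{document}
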